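\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Large intersections along Kazhdan IP sets]{Polynomial large intersections along $\IP$ sets and the Kazhdan property}
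\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_1,\dots,p_k$ be rationally independent integer valued polynomials vanishing at $0$. Holikov and Shalom showed that the set of $n$ with
$$\mu(A\cap T^{p_1(n)}A\cap\dots\cap T^{p_k(n)}A)>\mu(A)^{k+1}-\varepsilon$$
has positive lower density in every $\IP$ with rational spectrum. We strengthen positive density to relative syndeticity, and we determine exactly the $\IP$s for which this holds: all such sets are syndetic in a given $\IP$ if and only if that $\IP$ is a Kazhdan subset of the group it generates. This includes every $\IP$ with countable spectrum and some with uncountable spectrum. The main step is a limit formula along minimal idempotent ultrafilters (Theorem~\ref{formula}).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Large intersections for independent polynomials}
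Throughout, a \emph{system} $(X,\mathcal B,\mu,T)$ is an invertible measure preserving transformation of a compact metric probability space. It need not be ergodic. Let $\PP$ be the group of polynomials $p:\Z\to\Z$ with $p(0)=0$. A \emph{large intersection set} is a set of the form
\begin{equation}\label{R}
R=\left\{n\in\N:\mu(A\cap T^{p_1(n)}A\cap\dots\cap T^{p_k(n)}A)>\mu(A)^{k+1}-\varepsilon\right\},
\end{equation}
where $A\in\mathcal B$, $\varepsilon>0$, $k\ge1$, and $p_1,\dots,p_k\in\PP$ are linearly independent over $\mathbb Q$. The basic result on these sets is due to Frantzikinakis and Kra.

\begin{thm}[\cite{FK}]\label{FKthm}
Every large intersection set has bounded gaps.
\end{thm}

The independence hypothesis cannot be dropped: the statement fails for the pair $(n,2n)$ in non-ergodic systems \cite{BHK}. Frantzikinakis and Kuca \cite{FKu} extended Theorem~\ref{FKthm} to commuting transformations.

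\subsection{$\IP$ sets and their spectrum}
Let $(n_j)_{j\in\N}$ be a sequence of natural numbers. For $J\subseteq\N$, let $\IP_J$ be the set of sums of the $n_j$ over finite subsets of $J$, including the empty sum, and put $\IP=\IP_\N$. Write $\T=\mathbb R/\Z$ and $e(x)=e^{2\pi ix}$, and let $|x|_\T$ be the distance from $x$ to $\Z$. Set
$$d(\alpha)=\Big(\sum_j|n_j\alpha|_\T^2\Big)^{1/2}.$$
The \emph{spectrum} of $(n_j)$ is the group $\{\alpha\in\T:d(\alpha)<\infty\}$. Since $|1+e(x)|/2=|\cos\pi x|$, this is the spectrum of Kra and Shalom \cite{KS} written additively.

If $k=1$, then $R$ meets every $\IP$ \cite{BFM}. For any $k$, so does the set of $n$ for which the intersection merely has positive measure, provided $\mu(A)>0$ \cite{BM}. For $k\ge2$, Bergelson and Zelada \cite{BZ} showed that $R$ can miss an $\IP$. They also showed that $R$ meets every $\IP$ once a suitable set of Banach density zero is added to it, but this gives no information on a prescribed sparse $\IP$. Kra and Shalom \cite{KS} obtained large intersections for progressions of length three and four along $\IP$s with rational spectrum. Holikov and Shalom then proved the polynomial counterpart.

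\begin{thm}[\cite{HoSh}]\label{HSthm}
Suppose that $(n_j)$ has rational spectrum, and let $R$ be a large intersection set. For every $M\geq 0$, the proportion of subsets $J\subseteq(M,N]$ with $\sum_{j\in J}n_j\in R$ has positive lower limit as $N\to\infty$.
\end{thm}

They ask what happens when the spectrum is irrational \cite[Question 1]{HoSh}. In the setting of progressions, Kra and Shalom ask whether positive density can be improved to the statement that finitely many translates of the large intersections inside $\IP$ cover $\IP$.

\subsection{Main results}
The relevant hypothesis turns out to be a spectral gap. Let $\gamma=\gcd(n_1,n_2,\dots)$.

\begin{dfn}
The sequence $(n_j)$ is \emph{Kazhdan} if there is a constant $C$ such that every unitary operator $U$ and every vector $v$ satisfy
\begin{equation}\label{kazhdan}
\sup_{t\in\Z}\|U^{\gamma t}v-v\|\le C\sup_{s\in\IP}\|U^sv-v\|.
\end{equation}
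\end{dfn}

Thus $\IP$ is a Kazhdan subset of $\gamma\Z$. See \cite{BG,BGM} for Kazhdan sets of integers, and \cite{AHL} for the related notion of $\IP$-rigidity.

\begin{dfn}
A set $R\subseteq\N$ is \emph{syndetic along} $(n_j)$ if for every $M\ge0$ there is $M'>M$ with the following property: for each $s\in\IP_{(M',\infty)}$ there is $m\in\IP_{(M,M']}$ such that $m+s\in R$.
\end{dfn}

\begin{thm}[Classification]\label{main}
For a sequence $(n_j)$ of natural numbers, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sequence $(n_j)$ is Kazhdan.
\item Every large intersection set is syndetic along $(n_j)$.
\item For every large intersection set $R$, finitely many translates of $R\cap\IP$ cover $\IP$.
\item For every large intersection set $R$, every $M\geq0$, and all independent $\{0,1\}$-valued random variables $\xi_j$ with $0<\mathbb P(\xi_j=1)<1$,
$$\liminf_{N\to\infty}\mathbb P\Big(\sum_{M<j\le N}\xi_jn_j\in R\Big)>0.$$
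\end{enumerate}
If \textup{(i)} fails, then \textup{(ii)--(iv)} already fail for $(p_1,p_2)=(n^2,2n^2+n)$, $\mu(A)=1/2$ and $\varepsilon=1/1000$.
\end{thm}

With $\mathbb P(\xi_j=1)=1/2$, statement (iv) is the conclusion of Theorem~\ref{HSthm}. The next proposition shows that (i) is strictly weaker than the hypothesis of that theorem.

\begin{prop}\label{examples}
Every sequence with countable spectrum is Kazhdan, and so is every unbounded sequence with $\sup_j n_{j+1}/n_j<\infty$. There are increasing Kazhdan sequences with uncountable spectrum. The sequence $n_j=j!$ is not Kazhdan.
\end{prop}

For instance, the Fibonacci numbers are Kazhdan, and their spectrum contains the golden ratio. Furstenberg's correspondence principle gives the following consequence, in which $d_\Phi$ denotes upper density along a F\o lner sequence $\Phi$.

\begin{cor}
Let $(n_j)$ be Kazhdan, let $\Lambda\subseteq\N$ and $\varepsilon>0$, and let $p_1,\dots,p_k\in\PP$ be linearly independent. Then the set
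$$\left\{n\in\N:d_\Phi\big(\Lambda\cap(\Lambda+p_1(n))\cap\dots\cap(\Lambda+p_k(n))\big)>d_\Phi(\Lambda)^{k+1}-\varepsilon\right\}$$
is syndetic along $(n_j)$.
\end{cor}

We deduce (ii) from a limit formula. Let $\Sigma=\bigcap_M\overline{\IP_{(M,\infty)}\setminus\{0\}}$, a compact subsemigroup of $\beta\N$. Let $Z$ be the factor of $X$ generated by the eigenfunctions of $T$.

\begin{thm}[Limit formula]\label{formula}
Let $(n_j)$ be Kazhdan and let $\uu$ be a minimal idempotent of $\Sigma$. Let $p_0=0$ and let $p_1,\dots,p_k\in\PP$ be linearly independent. Then for every system and all $f_0,\dots,f_k\in L^\infty(\mu)$,
\begin{equation}\label{limit}
\lim_{n\to\uu}\int\prod_{i=0}^kT^{p_i(n)}f_i\,d\mu=\int\prod_{i=0}^k\E(f_i\mid Z)\,d\mu.
\end{equation}
\end{thm}

The proof uses neither the Host--Kra structure theory nor the results of \cite{KS,HoSh}. Section~\ref{sec:char} reduces \eqref{limit} to compact extensions of $Z$. It combines Bergelson's PET induction \cite{PET}, arranged as in \cite{Lei}, with a relative form of Berg's quasi-disjointness of distal systems \cite{Berg,MRR}. Sections~\ref{sec:scalar} and~\ref{sec:matrix} treat cocycles over $Z$, and Section~\ref{sec:conv} constructs the counterexample. Minimal idempotents were used for recurrence in \cite{Ber,BM2}.

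\subsection{Open questions}
Theorem~\ref{main} is a complete classification for syndeticity, and for density with arbitrary weights. We do not classify the $\IP$s that merely meet every large intersection set; they form a strictly larger class (Remark~\ref{meet}). We also leave the following open.

\begin{question}
Does the conclusion of Theorem~\ref{HSthm}, which involves only equal weights, force $(n_j)$ to be Kazhdan?
\end{question}

\begin{question}
Does Theorem~\ref{formula} extend to commuting transformations?
\end{question}

\section{Preliminaries}

\subsection{Minimal idempotents}
We use standard facts on $\beta\N$ from \cite{HiSt}. Every left ideal of $\Sigma$ contains a minimal idempotent. If $\uu$ is one, then it is nonprincipal, and $\uu\in\Sigma+\mathfrak q+\uu$ for all $\mathfrak q\in\Sigma$. Idempotency means that $\lim_{n\to\uu}x_n=\lim_{m\to\uu}\lim_{n\to\uu}x_{m+n}$ in any compact Hausdorff space. The next lemma is a form of the usual link between syndetic sets and minimal left ideals.

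\begin{lemma}\label{syn}
\begin{enumerate}[label=\textup{(\alph*)}]
\item A set $R$ that belongs to every minimal idempotent of $\Sigma$ is syndetic along $(n_j)$.
\item Let $\uu$ be a minimal idempotent of $\Sigma$ and let $B\in\uu$. There is a finite set $S\subset\Z$ such that for each $s\in\IP$, some $m\in S$ satisfies $B-m-s\in\uu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose the definition fails for some $M$. For each $M'>M$ choose $s_{M'}\in\IP_{(M',\infty)}$ such that $s_{M'}+\IP_{(M,M']}$ misses $R$. As $R$ meets $\IP_{(M,\infty)}$, we have $s_{M'}\ne0$ for large $M'$. A cluster point $\mathfrak q$ of this sequence lies in $\Sigma$, and $R-m\notin\mathfrak q$ for all $m\in\IP_{(M,\infty)}$. So $R$ belongs to no element of the left ideal $\Sigma+\mathfrak q$, a contradiction.

(b) Put $B_m=\{s:B-m-s\in\uu\}$. Since $\uu\in\Sigma+\mathfrak q+\uu$, every $\mathfrak q\in\Sigma$ contains some $B_m$. By compactness, finitely many of the $B_m$, among them $B_0$, cover $\IP_{(M,\infty)}$ for some $M$. Take for $S$ the differences between their indices and the elements of $\IP_{[1,M]}$.
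\end{proof}

\emph{Until the end of Section~\ref{sec:matrix}, $(n_j)$ is Kazhdan and $\uu$ is a minimal idempotent of $\Sigma$. Limits in $n,m,m'$ are taken along $\uu$. Bounded functions converge in $L^2$, unless a weak limit is specified.}

For $q\in\PP$ put $q^{[m]}(n)=q(n+m)-q(m)$. The map $q\mapsto q^{[m]}$ is an automorphism of $\PP$ that preserves leading terms. We have $q(m+n)=q(m)+q(n)+(q^{[m]}-q)(n)$. By induction on the degree, $x=\lim_nq(n)\alpha$ satisfies $x=2x$ in $\T$, so $x=0$. Hence
\begin{equation}\label{rigid}
T^{q(n)}\psi\to\psi\qquad(q\in\PP,\ \psi\in L^2(Z)).
\end{equation}

\subsection{The van der Corput and Wiener lemmas}

\begin{lemma}\label{vdc}
Let $g$ and $u_n$ be uniformly bounded functions on a probability space, and let $\II$ be a sub $\sigma$-algebra. Then
$$\lim_n\|\E(gu_n\mid\II)\|_1^2\le\|g\|_2^2\,\lim_m\lim_{m'}\lim_n\|\E(u_{n+m}\overline{u_{n+m'}}\mid\II)\|_1.$$
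In particular, if the left side is positive, then the innermost limit is positive for some $m,m'$ with $m-m'$ outside any prescribed finite set.
\end{lemma}

\begin{proof}
Let $\delta^2$ be the left side, let $\kappa$ be the triple limit, and let $0<\eta<\delta$. By idempotency we can choose $m_1,\dots,m_L$ successively so that $\lim_n\|\E(gu_{n+m_i}\mid\II)\|_1>\delta-\eta$, and so that the innermost limit is less than $\kappa+\eta$ at $(m_i,m_j)$ for all $i<j$. Choose unimodular $\II$-measurable functions $\theta_{i,n}$ with $\int g\theta_{i,n}u_{n+m_i}=\|\E(gu_{n+m_i}\mid\II)\|_1$. By Cauchy--Schwarz,
$$(\delta-\eta)^2\le\|g\|_2^2\lim_n\Big\|\frac1L\sum_i\theta_{i,n}u_{n+m_i}\Big\|_2^2\le\|g\|_2^2\big(\kappa+\eta+O(1/L)\big).\qedhere$$
\end{proof}

\begin{lemma}\label{wiener}
If $q_1,\dots,q_k\in\PP$ are linearly independent and $\tau$ is a non-atomic complex measure on $\T^k$, then $\lim_n\int e\big(\sum_iq_i(n)\alpha_i\big)\,d\tau=0$.
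\end{lemma}

\begin{proof}
First let $k=1$ and $q_1(n)=n$. The weak limit $\phi$ of $e(n\alpha)$ in $L^2(|\tau|)$ satisfies $\phi^2=\phi$. Suppose $\phi\neq0$. Restricting $|\tau|$ to $\{\phi=1\}$ gives a non-atomic probability measure $\sigma$ such that $e(n\alpha)\to1$ in $L^2(\sigma)$. Let $\eta>0$. By Lemma~\ref{syn}(b), there is a finite set $S$ such that for each $s\in\IP$, some $m\in S$ satisfies $\|e(s\alpha)-e(-m\alpha)\|_{L^2(\sigma)}\le\eta$.

Partition $\T$ into short arcs. Let $\alpha,\alpha'$ have law $\sigma$, lie in the same arc, and be conditionally independent given that arc. The law $\sigma'$ of $\beta=\alpha-\alpha'$ is non-atomic. If the arcs are short enough, then $\|e(s\beta)-1\|_{L^2(\sigma')}\le3\eta$ for all $s\in\IP$. On the other hand, the mean over $t$ of $\|e(\gamma t\beta)-1\|^2_{L^2(\sigma')}$ is $2$. For small $\eta$ this contradicts \eqref{kazhdan}.

In general, write $\sum_iq_i(n)\alpha_i=\sum_{\ell=1}^d\binom n\ell\beta_\ell$. By independence the map $\alpha\mapsto\beta$ is finite-to-one. So it suffices to treat $q_\ell(n)=\binom n\ell$, $1\le\ell\le d$, which we do by induction on $d$. Split $\tau$ into countably many parts on which $\beta_d$ is constant and one part on which $\beta_d$ has a non-atomic law. On the former, $e(\binom nd\beta_d)\to1$ and the induction hypothesis applies. On the latter, use Lemma~\ref{vdc} with $\II$ trivial. For $m\ne m'$ the differenced phase has degree $d-1$ and top coefficient $(m-m')\beta_d$, whose law is non-atomic, so the induction hypothesis applies again.
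\end{proof}

\subsection{Compact and weakly mixing extensions}
We need the Furstenberg--Zimmer dichotomy \cite{Fur}. For non-ergodic systems, see \cite[Theorem B and Part III]{EHK}.

\begin{thm}\label{FZ}
For every factor $Y$ of $X$ there is a factor $K(X|Y)\supseteq Y$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The space $L^2(K(X|Y))$ is the closed span of the products of a function in $L^\infty(Y)$ and a coordinate of a bounded map $\mathbf f:X\to\C^d$ such that $T\mathbf f=\rho\mathbf f$ for some measurable $\rho:Y\to U(d)$.
\item A bounded function $f$ is orthogonal to $K(X|Y)$ if and only if $f\otimes\bar f$ is orthogonal to the invariant functions of $X\times_YX$, if and only if $\frac1N\sum_{t=1}^N\|\E(\bar f\,T^tf\mid Y)\|_2^2\to0$.
\end{enumerate}
\end{thm}

Let $f$ be as in (b). By Wiener's theorem, $f\otimes\bar f$ has a non-atomic spectral measure on $X\times_YX$. By the mean ergodic theorem, $f\otimes g$ is orthogonal to the invariant functions of $X\times_YW$, for every extension $W$ of $Y$ and every $g\in L^\infty(W)$.

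\subsection{A model for $Z$}
Choose a countable subgroup $\Gamma\subset\T$ that contains the eigenvalues of $X$ (written additively), and that contains $\alpha$ whenever it contains a nonzero integer multiple of $\alpha$. Let $G=\widehat\Gamma$, with characters $\chi_\alpha$ for $\alpha\in\Gamma$. Let $\zeta\in G$ be given by $\chi_\alpha(\zeta)=e(\alpha)$. Then $\Z\zeta$ is dense in $G$.

We replace $X$ by its product with the rotation by $\zeta$. This does not affect \eqref{limit}, because $\E(f\mid Z)$ is the discrete spectral component of $f$. Now every eigenfunction is an invariant function times some $\chi_\alpha$. Therefore
$$Z=\Omega\times G,\qquad T(\omega,z)=(\omega,z+\zeta),$$
with a product measure, where $\Omega$ is the invariant factor. To \emph{restrict} means to replace $\Omega$ by a subset of positive measure.

\section{Characteristic factors along a minimal idempotent}\label{sec:char}

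\subsection{$\mathrm{PET}$ induction}
We need to record the family with which the PET induction ends. Let $\mathcal C$ denote complex conjugation.

\begin{lemma}\label{pet}
Let $\II$ be a $\sigma$-algebra of invariant sets. Let $q_0,\dots,q_L\in\PP$ be distinct, with $L\ge1$, and suppose that bounded functions $g_i$ satisfy
\begin{equation}\label{active}
\lim_n\Big\|\E\Big(\prod_iT^{q_i(n)}g_i\;\Big|\;\II\Big)\Big\|_1>0.
\end{equation}
Then \eqref{active} also holds for a family with distinct polynomials $a_in$, $a_i\in\Z$, in which one of the functions is a shift $T^bg_0$. If $q_i-q_0$ is nonlinear for all $i\ne0$, the new product can be taken to be
$$\prod_{\epsilon\in\{0,1\}^r}T^{(\epsilon\cdot c)n+b_\epsilon}\,\mathcal C^{|\epsilon|}g_0,$$
where $r\ge1$, the $b_\epsilon$ are integers, and $c\in(\Z\setminus\{0\})^r$.
\end{lemma}

\begin{proof}
Subtracting one polynomial from all the $q_i$ preserves \eqref{active}. Let $d=\max_i\deg(q_i-q_0)$. If $d=1$, we stop. Otherwise choose a \emph{pivot}, say $q_L$, with $\deg(q_L-q_0)=d$, and subtract it. Now $q_L=0$, and $q_0$ has the largest degree $d$. Lemma~\ref{vdc} with $g=g_L$ gives $m,m'$ such that \eqref{active} holds for the pairs
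$$\big(q_i^{[m]},\,T^{q_i(m)}g_i\big),\qquad\big(q_i^{[m']},\,T^{q_i(m')}\overline{g_i}\big)\qquad(0\le i<L).$$
If $\deg q_i\ge2$, then $\deg(q_i^{[m]}-q_j^{[m']})\ge\deg q_i-1$ for all but at most one value of $m-m'$. We avoid these values. The only coincidences are then $q_i^{[m]}=q_i^{[m']}$ for linear $q_i$, and we merge those pairs. The new family has at least two members. We repeat the step, with $q_0^{[m]}$ in the role of $q_0$.

To see that the process stops, count for each degree the distinct leading terms of the nonzero polynomials after the pivot has been subtracted. Order these vectors lexicographically, highest degree first. The new family has the same leading terms as $q_0,\dots,q_{L-1}$. If there is only one leading term, then $d$ drops. Otherwise take as next pivot a member of least degree whose leading term differs from that of $q_0$. Subtracting it lowers the count in its degree and preserves the counts in higher degrees. So the vector decreases at each step.

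Call the members $q_i$ with $\deg(q_i-q_0)\le1$ the \emph{block}. They have degree $d$, so they are neither removed nor merged. If $d\ge3$, the new block consists of the $q_i^{[m]}$ with $q_i$ in the old block, and the differences $q_i-q_0$ are unchanged. If $d=2$, it also contains the corresponding $q_i^{[m']}$, which differ from the $q_i^{[m]}$ by one and the same $cn$ with $c\neq0$. At the end the block is the whole family. If it started as $\{q_0\}$, the product therefore has the stated form.
\end{proof}

\begin{prop}\label{wm}
Let $Y$ be a factor with $K(X|Y)=Y$. If $\E(f_j\mid Y)=0$ for some $j$, then the limit in \eqref{limit} is zero.
\end{prop}

\begin{proof}
By Lemma~\ref{pet} with $\II$ trivial, it suffices to prove that
$$\E\Big(\prod_{i=0}^LT^{a_in}g_i\;\Big|\;Y\Big)-\prod_{i=0}^LT^{a_in}\E(g_i\mid Y)\to0$$
for distinct integers $a_i$. We induct on $L$, the case $L=0$ being trivial. By multilinearity and translation, we may assume $\E(g_0\mid Y)=0$ and $a_L=0$. By Lemma~\ref{vdc} and the induction hypothesis, it is enough to show that
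$$\lim_{m'}\|\E(h\,T^{a_0m'}\overline{g_0}\mid Y)\|_2^2=0\qquad\text{for }h=T^{a_0m}g_0.$$
This quantity is a correlation of $T^{a_0m'}(\overline{g_0}\otimes g_0)$ with a fixed function on $X\times_YX$. Since $g_0\perp K(X|Y)$, it is a Fourier coefficient of a non-atomic measure, and Lemma~\ref{wiener} applies.
\end{proof}

\subsection{Reduction to a compact extension of $Z$}

\begin{prop}\label{berg}
If \eqref{limit} holds for all bounded $K(X|Z)$-measurable functions $f_0,\dots,f_k$, then it holds for all bounded functions.
\end{prop}

\begin{proof}
The left side of \eqref{limit} defines a joining $\lambda$ of $k+1$ copies of $X$. By \eqref{rigid}, the copies of $Z$ coincide $\lambda$-almost surely. We enlarge one coordinate at a time. Suppose that \eqref{limit} holds for $f_i\in L^\infty(X_i)$, where each $X_i$ is $X$ or $K(X|Z)$, and that $X_j=K(X|Z)$. Regard $X$ as the $j$th coordinate of $\lambda$, and let $W$ be the factor of $\lambda$ generated by the $X_i$ with $i\ne j$. Then $K(X|Z)$ is independent of $W$ over $Z$.

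By Zorn's lemma, there is a maximal factor $Y$ with $Z\subseteq Y\subseteq X$ that is independent of $W$ over $Z$. We claim that $K(X|Y)=Y$. Take $g\in L^\infty(W)$ with $\E(g\mid Z)=0$, and put $D=\E(g\mid X)$. Then $D\perp K(X|Z)$.

Let $(x',w)$ have law $\lambda$. Let $x\in X$ have the same image in $Y$ as $x'$ and be conditionally independent of $(x',w)$ over $Y$. Then $(x,x')$ is distributed as $X\times_YX$. By the choice of $Y$, the pair $(x,w)$ is distributed as $X\times_ZW$. If $H$ is a bounded invariant function on $X\times_YX$, then $H'=\E(H(x,x')\mid x,w)$ is invariant on $X\times_ZW$, and
$$\E\big[D(x)\overline{D(x')}H(x,x')\big]=\E\big[D(x)\overline{g(w)}H(x,x')\big]=\E\big[D(x)\overline{g(w)}H'(x,w)\big]=0,$$
by the remark after Theorem~\ref{FZ}. Thus $D\perp K(X|Y)$ for all such $g$. This says that $K(X|Y)$ is independent of $W$ over $Z$, and the claim follows from maximality.

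By Proposition~\ref{wm} we may replace any bounded $f_j$ by $\E(f_j\mid Y)$. By the choice of $Y$ we may then replace it by $\E(f_j\mid Z)$. So \eqref{limit} holds with $X_j=X$.
\end{proof}

\section{Scalar cocycles}\label{sec:scalar}

\subsection{Mixing cocycles}
A \emph{cocycle} is a measurable map $\rho:Z\to U(V)$, where $V$ is a finite dimensional Hilbert space. Its iterates are defined by $\rho_1=\rho$ and $\rho_{t+h}=(T^h\rho_t)\rho_h$. A \emph{section} is a measurable map $w:Z\to V$. It is \emph{equivariant} if $Tw=\rho w$. The unitary operator $U_\rho w=\rho^{-1}Tw$ acts on each fibre $L^2(\{\omega\}\times G;V)$. We call $\rho$ \emph{mixing} if $U_\rho$ has no eigenvector on almost every fibre.

\begin{lemma}\label{single}
If $\rho$ is mixing, $0\ne q\in\PP$, and $w,\psi$ are bounded sections, then $\E(\langle\rho_{q(n)}w,\psi\rangle\mid\Omega)\to0$.
\end{lemma}

\begin{proof}
By \eqref{rigid} we may replace $\psi$ by $T^{q(n)}\psi$. Now
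$$\E(\langle\rho_tw,T^t\psi\rangle\mid\Omega)=\E(\langle w,U_\rho^t\psi\rangle\mid\Omega)=\widehat{\tau_\omega}(t),$$
where the measures $\tau_\omega$ are non-atomic. Hence $\int|\widehat{\tau_\omega}(t)|^2\,d\omega$ is the Fourier transform of a non-atomic measure. Apply Lemma~\ref{wiener}.
\end{proof}

\subsection{Equicontinuous families}
For the rest of this section, let $v_0,\dots,v_k:Z\to\T$ be measurable, with $\sum_iv_i=0$. On the skew product $Z\times\T^k$ there are $\T$-valued functions $F_0,\dots,F_k$ with $TF_i=F_i+v_i$ and $\sum_iF_i=0$. Let $\mathcal V$ be the group they generate. Write $\Delta_t=T^t-1$, and put $\|\phi\|=\|e(\phi)-1\|_2$ for $\T$-valued $\phi$. This quantity is subadditive and $T$-invariant. If $F\in\mathcal V$, then $\Delta_tF$ is a function on $Z$.

\begin{dfn}
A family of functions $\phi:Z\to\T$ is \emph{equicontinuous} if $\sup_\phi\|\Delta_h\phi\|\to0$ as $h\zeta\to0$ in $G$, $h\in\Z$. We write $\phi_x\equiv\phi'_x$ if the family of differences, indexed by $x$, is equicontinuous. A sequence $(\phi_n)$ is \emph{null} if $\E(\psi\,e(\phi_n)\mid\Omega)\to0$ for all $\psi\in L^\infty(Z)$. An element $F\in\mathcal V$ has \emph{order at most $r$} if $\Delta_{t_1}\cdots\Delta_{t_r}F\equiv0$, where the $t_i$ range over $\Z$.
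\end{dfn}

We use four elementary facts.
\begin{enumerate}[label=(E\arabic*)]
\item Finite families are equicontinuous. Equicontinuity survives restriction, and the formation of sums of boundedly many terms $\pm T^b\phi$.
\item If $\phi_n\equiv\phi_n'$ and $(\phi_n)$ is null, then so is $(\phi_n')$. Indeed, convolution on $G$ with a suitable nonnegative trigonometric polynomial approximates $e(\phi'_n-\phi_n)$ in $L^2$, uniformly in $n$, by combinations of finitely many fixed characters with bounded $\Omega$-measurable coefficients.
\item If $\|\Delta_1\phi_n\|\to0$, then $\E(\psi e(\phi_n)\mid\Omega)-\E(\psi\mid\Omega)\E(e(\phi_n)\mid\Omega)\to0$ for all $\psi\in L^\infty(Z)$. It suffices to check this for a character $\psi\neq1$ of $G$, where it follows from $\psi(\zeta)\ne1$.
\item If $\Delta_{ct_1}\cdots\Delta_{ct_r}F\equiv0$ for a fixed integer $c\ne0$, then $F$ has order at most $r$. Use $\Delta_{ct+b}=T^b\Delta_{ct}+\Delta_b$ with $0\le b<|c|$, together with (E1).
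\end{enumerate}

We also use a theorem of Eisner and Tao \cite[Theorem 1.1]{ET}: \emph{if $|f|\le1$ on a compact metrizable abelian group and its Gowers norm satisfies $\|f\|_{U^J}\ge1-\eta$, then $\|f-e(P)\|_1=o_{\eta\to0;J}(1)$ for some $\T$-valued polynomial $P$ of degree less than $J$.} A nonconstant polynomial of degree less than $J$ satisfies $\|P\|\ge2^{-J}$, because one of its iterated differences is nonconstant and affine.

The next lemma is where the Kazhdan inequality is used at full strength.

\begin{lemma}\label{key}
Let $F\in\mathcal V$, let $c_1,\dots,c_r$ be nonzero integers, and suppose that $\phi_n=\Delta_{c_1n}\cdots\Delta_{c_rn}F$ is not null. After restriction, $F$ has order at most $\min(r,2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: after restriction, the family $(\phi_s)_{s\in\IP}$ is equicontinuous.} We have
$$\phi_{m+n}-\phi_n=\sum_{\epsilon\in\{0,1\}^r}(-1)^{r-|\epsilon|}\,T^{(\epsilon\cdot c)n}\Delta_{(\epsilon\cdot c)m}F.$$
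For fixed $m$, this family is equicontinuous by (E1), and it tends to $\phi_m$ by \eqref{rigid}. Also $\|\Delta_1\phi_n\|\to0$ by \eqref{rigid}. Put $I_n=\E(e(\phi_n)\mid\Omega)$. By (E3), $I_{m+n}-I_mI_n\to0$. So the weak limit $b$ of $|I_n|$ satisfies $b=b^2$. By (E3) again, $b\neq0$. Restrict to $\{b=1\}$. Then $|I_n|\to1$, and hence $\sup_{h\in\Z}\|\Delta_h\phi_n\|\to0$.

Let $\eta>0$, and apply Lemma~\ref{syn}(b) to $B=\{n:\sup_h\|\Delta_h\phi_n\|<\eta\}$. For each $s\in\IP$ there is $m$ in the finite set $S$ with $B-m-s\in\uu$. Since $\phi_{m+s+n}-\phi_n\to\phi_{m+s}$, we get $\sup_h\|\Delta_h\phi_{m+s}\|\le\eta$. The functions $\phi_{m+s}-\phi_s$, for $m\in S$ and $s\in\IP$, form an equicontinuous family. Therefore $\limsup_{h\zeta\to0}\sup_{s\in\IP}\|\Delta_h\phi_s\|\le\eta$, and $\eta$ was arbitrary.

\emph{Step 2: decoupling.} Let $c_0=\prod_i|c_i|$. The operator $\Delta_{c_0s}$ is $\Delta_{c_is}$ times a sum of boundedly many signed shifts. So $\Delta_{c_0s}^rF\equiv0$ for $s\in\IP$. Let $s_1,\dots,s_r\in\IP$ be sums over pairwise disjoint sets of indices, and put $x_i=T^{c_0s_i}$. Then
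$$\sum_{S\subseteq\{1,\dots,r\}}\ \prod_{i\notin S}(-x_i^{\,i})\,\Big(\prod_{i\in S}x_i-1\Big)^r
=\sum_{j=0}^r(-1)^{r-j}\binom rj\prod_{i=1}^r(x_i^{\,j}-x_i^{\,i})=\prod_{i=1}^r(x_i^{\,i}-1).$$
All subsums of the $s_i$ lie in $\IP$. With $c'=r!\,c_0$, we conclude that
\begin{equation}\label{two}
\Delta_{c's}^rF\equiv0\quad(s\in\IP),\qquad\Delta_{c's_1}\cdots\Delta_{c's_r}F\equiv0\quad(s_i\text{ with disjoint index sets}).
\end{equation}
Now let $J=r^2$ and take arbitrary $s_1,\dots,s_J\in\IP$. Cut their index sets into the at most $2^J$ atoms of the Boolean algebra that they generate. Expand using $\Delta_{t+t'}=T^{t'}\Delta_t+\Delta_{t'}$. Then $\Delta_{c's_1}\cdots\Delta_{c's_J}$ becomes a sum of boundedly many shifted products of $J$ operators $\Delta_{c'a}$, where each $a$ is the sum over an atom. Each product contains one atom $r$ times, or $r$ distinct atoms. By \eqref{two}, $\Delta_{c's_1}\cdots\Delta_{c's_J}F\equiv0$.

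\emph{Step 3: passing from $\IP$ to $\Z$.} For $\T$-valued $\theta$ we have $\|\Delta_t\theta\|=\|T^te(\theta)-e(\theta)\|_2$. Applying \eqref{kazhdan} with $U=T^{c'}$ in each of the $J$ variables gives
$$\sup_{t_i\in\Z}\|\Delta_h\Delta_{c'\gamma t_1}\cdots\Delta_{c'\gamma t_J}F\|\le C^J\sup_{s_i\in\IP}\|\Delta_h\Delta_{c's_1}\cdots\Delta_{c's_J}F\|.$$
By (E4), $F$ has order at most $J$. This finishes the case $r=1$.

\emph{Step 4: the order is at most two.} Put $\theta=\Delta_hF$ and let $h\zeta\to0$. Then $\|\Delta_1\theta\|\to0$ and $\sup_{t_i}\|\Delta_{t_1}\cdots\Delta_{t_J}\theta\|\to0$. Since $\Z\zeta$ is dense, $\|e(\theta(\omega,\cdot))\|_{U^J(G)}\to1$ in measure. Consider the fibres outside a set of measure $o(1)$. On each of them $\theta$ is $o(1)$-close to a polynomial $P$ of degree less than $J$, and $\Delta_1P$ is $o(1)$-close to $0$. So $\Delta_1P$ is constant, and $\Delta_t\Delta_{t'}P=0$ for all $t,t'$. Integrating over $\Omega$ gives $\sup_{t,t'}\|\Delta_t\Delta_{t'}\Delta_hF\|\to0$.
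\end{proof}

\subsection{Independent polynomials}
Call $p_0,\dots,p_k\in\PP$ \emph{affinely independent} if the differences $p_i-p_0$, $i\ge1$, are linearly independent.

\begin{prop}\label{scalar}
Let $p_0,\dots,p_k\in\PP$ be affinely independent, with $k\geq 1$. If one of the cocycles $e(v_i)$ is mixing, then $\Phi_n=\sum_i\Delta_{p_i(n)}F_i$ is null.
\end{prop}

\begin{proof}
Suppose not. By \eqref{rigid} and (E3), the weak limit of $|\E(e(\Phi_n)\mid\Omega)|$ is nonzero. Restrict to the set where it is positive. Then $(\Phi_n)$ stays non-null under all further restrictions.

Since $\Phi_n=\sum_iT^{p_i(n)}F_i$, we may subtract a common polynomial from the $p_i$. By independence, at most one pair of the $p_i$ has a linear difference. After renumbering, $p_0=0$ and we are in one of two cases.
\begin{enumerate}[label=(\alph*)]
\item All differences are nonlinear. Put $\mathcal N=\{1,\dots,k\}$ and $a=0$.
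\item We have $p_1(n)=an$, and all other differences are nonlinear. Put $\mathcal N=\{2,\dots,k\}$.
\end{enumerate}

Let $j\in\mathcal N$. Apply Lemma~\ref{pet} on the skew product, with $\II=\Omega$, to the functions $e(F_i)$, distinguishing $e(F_j)$. It gives a non-null sequence $\sum_\epsilon(-1)^{|\epsilon|}T^{(\epsilon\cdot c)n+b_\epsilon}F_j$. By (E1), this sequence is $\equiv\pm\Delta_{c_1n}\cdots\Delta_{c_rn}F_j$. By (E2) and Lemma~\ref{key}, we may restrict so that $F_j$ has order at most $2$ for all $j\in\mathcal N$.

If $H$ has order at most $2$, then $\Delta_{t+t'}H\equiv\Delta_tH+\Delta_{t'}H$. Write $p_j(n)=\sum_{\ell=1}^dc_{j\ell}\binom n\ell$ with integers $c_{j\ell}$, and put $H_\ell=\sum_{j\in\mathcal N}c_{j\ell}F_j$. Then
\begin{equation}\label{expand}
\Phi_n\equiv\Delta_{an}F_1+\sum_{\ell=1}^d\Delta_{\binom n\ell}H_\ell.
\end{equation}

We show by downward induction that, after restriction, $H_\ell$ has order at most $1$ for every $\ell\ge2$. Suppose that this holds for the indices above $\ell$. The corresponding terms can then be dropped from \eqref{expand}. By Lemma~\ref{vdc}, there are $m\ne m'$ such that $\Phi_{n+m}-\Phi_{n+m'}$ is not null. In this difference, the term $\Delta_{an}F_1$ contributes only shifts of a fixed function on $Z$. So, expanding the binomial coefficients,
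$$\Phi_{n+m}-\Phi_{n+m'}\equiv\sum_{i=1}^{\ell-1}\Delta_{\binom ni}H_i',$$
where the $H'_i$ have order at most $2$ and $H'_{\ell-1}=(m-m')H_\ell$. After $\ell-1$ such steps we reach a non-null sequence $\Delta_n(KH_\ell)\equiv\Delta_{Kn}H_\ell$, with $K\ne0$. Lemma~\ref{key} with $r=1$ completes the induction.

In case (a), we now have $\Phi_n\equiv\Delta_nH_1$. So $H_1$ also has order at most $1$ after restriction. The matrix $(c_{j\ell})_{j\in\mathcal N,\,\ell\ge1}$ has rank $|\mathcal N|$. In case (b), already the matrix $(c_{j\ell})_{j\in\mathcal N,\,\ell\ge2}$ has rank $|\mathcal N|$, because $p_2,\dots,p_k$ are independent modulo $p_1$. In both cases, each $F_j$ with $j\in\mathcal N$ has a nonzero multiple $KF_j$ of order at most $1$. Then $\Delta_{Kt}F_j\equiv\Delta_t(KF_j)\equiv0$, and $F_j$ has order at most $1$ by (E4). In case (b) it follows that $\Phi_n\equiv\Delta_{an}F_1$, and Lemma~\ref{key} gives the same conclusion for $F_1$.

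Thus $F_1,\dots,F_k$ have order at most $1$, and so does $F_0=-\sum_{i\ge1}F_i$. If $e(v_i)$ is mixing, then $\Delta_nF_i$ is null by Lemma~\ref{single}. But $\Delta_nF_i\equiv0$, and the zero sequence is not null. This contradicts (E2).
\end{proof}

\section{Matrix cocycles and the limit formula}\label{sec:matrix}

\subsection{Irreducible cocycles}
A cocycle $\rho$ acts on $\End(V)$ by conjugation, giving a cocycle $\Ad\rho$. Let $\Ad_0\rho$ be its restriction to the traceless operators. We call $\rho$ \emph{irreducible} if, on almost every fibre, all equivariant sections of $\Ad\rho$ are scalar. Cocycles $\rho$ and $(Tb)\rho b^{-1}$, with $b:Z\to U(V)$, are \emph{cohomologous}. Choices made fibre by fibre below can be made measurably in $\omega$, by the Jankov--von Neumann selection theorem.

\begin{lemma}\label{irr}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $\rho$, there is a countable partition of $\Omega$ such that over each piece $\rho$ is cohomologous to a direct sum of irreducible cocycles. Each summand is either mixing, or one dimensional and of the form $e(\beta(\omega))$.
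\item If $\rho$ is irreducible, then $\Ad_0\rho$ is mixing.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on one fibre. (a) If $\Ad\rho$ has a nonscalar equivariant section, it has a Hermitian one. By ergodicity, the eigenvalues of that section are constant. Its spectral projections split $\rho$, and we induct on $\dim V$. If $\rho$ is irreducible and $w$ is an eigenvector of $U_\rho$, then $ww^*$ is equivariant and has rank one. So $\dim V=1$, and $w/|w|$ makes $\rho$ cohomologous to a constant.

(b) Suppose that $T\phi=e(\alpha)\rho\phi\rho^{-1}$, with $\phi$ nonzero and traceless. Then $\phi^*\phi$ is equivariant, so it is a nonzero scalar. Hence $\det\phi$ is an eigenfunction of the rotation, with eigenvalue $(\dim V)\alpha$. By the choice of $\Gamma$, we get $\alpha\in\Gamma$. Now $\overline{\chi_\alpha}\phi$ is equivariant and traceless, so it vanishes, a contradiction.
\end{proof}

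\subsection{Tensor products of cocycles}
Given cocycles $\rho^0,\dots,\rho^k$ on $V_0,\dots,V_k$, put $\rho=\bigotimes_i\rho^i$. For $\bt\in\Z^{k+1}$, put $\xi_\bt=\bigotimes_i\rho^i_{t_i}$.

\begin{prop}\label{matrix}
Let $k\geq0$ and let $\bp=(p_0,\dots,p_k)$ be affinely independent. Suppose that some $\rho^i$ is mixing. Then $\E(\langle\xi_{\bp(n)}w,\psi\rangle\mid\Omega)\to0$ for every bounded $\rho$-equivariant section $w$ and every bounded section $\psi$.
\end{prop}

\begin{proof}
We induct on $k$. If $k=0$, then $w=0$. In general, with $\mathbf 1=(1,\dots,1)$,
\begin{equation}\label{shift}
T^h(\xi_\bt w)=\xi_{\bt+h\mathbf 1}w.
\end{equation}
By \eqref{rigid}, we may therefore subtract a common polynomial from the $p_i$. If $k=1$ and, say, $\rho^1$ is mixing, we take $p_0=0$ and apply Lemma~\ref{single} to $1\otimes\rho^1$.

Let $k\ge2$. By \eqref{rigid}, the assertion is invariant under cohomology. It can be proved separately on the pieces of a countable partition of $\Omega$. So by Lemma~\ref{irr}(a) we may assume that all $\rho^i$ are irreducible.

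Let $\mathcal F_\omega$ be the space of $\rho$-equivariant sections on the fibre over $\omega$. Pointwise inner products of such sections are constant, so $\mathcal F_\omega$ is finite dimensional. We may assume that it has a measurable, pointwise orthonormal basis $w_1,\dots,w_r$, with $r\geq1$ constant.

If all $V_i$ are one dimensional, replace $\rho^0$ by $\rho^0w_1/Tw_1$. Then $\prod_i\rho^i=1$, and Proposition~\ref{scalar} applies. From now on we assume that some $V_i$ has dimension at least $2$.

\emph{Asymptotic multiplicativity.} Let $P$ be the fibrewise orthogonal projection onto $\mathcal F_\omega$, and let $\Pi(\bt)=P\xi_\bt|_{\mathcal F_\omega}$. This is a contraction depending on $\omega$. Let $\bq\in\PP^{k+1}$. By \eqref{shift}, $T(\xi_\bt w)=(\bigotimes_iT^{t_i}\rho^i)\xi_\bt w$. So \eqref{rigid} gives $(U_\rho-1)\xi_{\bq(n)}w\to0$. Since the range of $U_\rho-1$ is dense in the kernel of $P$,
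$$\E(\langle\xi_{\bq(n)}w,\psi-P\psi\rangle\mid\Omega)\to0.$$
It thus suffices to prove that $\Pi(\bp(n))\to0$. Moreover, $\xi_{\bt+\bq(n)}-\xi_\bt\xi_{\bq(n)}\to0$ by \eqref{rigid}. Taking $\psi=\xi_\bt^*w_i$ above, we obtain
\begin{equation}\label{mult}
\Pi(\bt+\bq(n))-\Pi(\bt)\Pi(\bq(n))\to0.
\end{equation}

\emph{A gap.} Let $b_m$ be the weak limit in $n$ of the operator norms $\|\Pi(\bp^{[m]}(n))\|$. We claim that $b_m\le2^{-1/2}$ almost everywhere, for every $m\in\Z$. The argument is the partial trace computation familiar from quantum information theory. Choose $j$ with $\dim V_j$ minimal, and let $V'=\bigotimes_{i\ne j}V_i$. As $k\ge2$, we have $\dim V'\ge2\dim V_j$.

Let $u,u'$ be unit combinations of $w_1,\dots,w_r$ with constant coefficients. Let $\varrho\in\End(V')$ be the partial trace of $uu^*$ over $V_j$. Let $Q$ be the pointwise projection onto the smallest subspace $V''\subseteq V'$ with $u'\in V''\otimes V_j$. Its rank is at most $\dim V_j$. With $\xi'_\bt=\bigotimes_{i\ne j}\rho^i_{t_i}$, we have pointwise
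$$|\langle\xi_\bt u,u'\rangle|^2\le|(Q\otimes1)\xi_\bt u|^2=\tr\big(Q\,\xi'_\bt\,\varrho\,\xi_\bt'^{\,*}\big).$$
The section $\varrho$ has trace one and is equivariant for $\bigotimes_{i\ne j}\Ad\rho^i$. Split each $\End(V_i)$ into scalars and traceless operators. Then $\varrho$ is $\mathrm{Id}/\dim V'$ plus a sum of equivariant sections of tensor products of $k$ cocycles. Each of these products has a factor $\Ad_0\rho^i$, which is mixing by Lemma~\ref{irr}(b). The family $(p_i^{[m]})_{i\ne j}$ is affinely independent, so the induction hypothesis applies to each of them. Hence
$$\E\big(|\langle\xi_{\bp^{[m]}(n)}u,u'\rangle|^2\mid\Omega\big)\le\frac{\dim V_j}{\dim V'}+o(1)\le\frac12+o(1),$$
where $o(1)$ tends to zero in $L^1(\Omega)$. Let the coefficients of $u,u'$ range over finer and finer finite nets of the unit sphere of $\C^r$. The claim follows.

Finally, $\bp(m+n)=\bp(m)+\bp^{[m]}(n)$. By idempotency and \eqref{mult}, in the sense of weak limits,
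$$b_0=\lim_m\lim_n\|\Pi(\bp(m)+\bp^{[m]}(n))\|\le\lim_m\|\Pi(\bp(m))\|\,b_m\le2^{-1/2}b_0.$$
So $b_0=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{formula}}
Both sides of \eqref{limit} are multilinear, and $L^2$-continuous in each $f_i$ when the others are bounded. We use Proposition~\ref{berg}, Theorem~\ref{FZ}(a) and Lemma~\ref{irr}(a), and partition $\Omega$. We may then assume that each $f_i$ is a function in $L^\infty(Z)$ times a coordinate of a bounded map $\mathbf f_i$ with $T\mathbf f_i=\rho^i\mathbf f_i$, where $\rho^i$ is either mixing or equal to $e(\beta_i(\omega))$.

Suppose that some $\rho^j$ is mixing. The section $\E(\mathbf f_j\mid Z)$ is equivariant, so it vanishes, and the right side of \eqref{limit} is zero. By \eqref{rigid}, the left side equals $\lim_n\int\langle\xi_{\bp(n)}w,\psi\rangle$ for $w=\E(\bigotimes_i\mathbf f_i\mid Z)$ and some bounded section $\psi$. This is zero by Proposition~\ref{matrix}.

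Otherwise, the left side equals $\lim_n\int e(\sum_{i\ge1}p_i(n)\beta_i)\prod_if_i\,d\mu$. Over the set where $\beta_1,\dots,\beta_k\in\Gamma$, the functions $f_1,\dots,f_k$ are $Z$-measurable, and \eqref{limit} follows from \eqref{rigid}. Over a set where $\beta_j\notin\Gamma$ for some fixed $j\ge1$, we have $\E(f_j\mid Z)=0$. There $\mathbf f_j$ also vanishes on every level set of $\beta_j$, since all eigenvalues of $X$ lie in $\Gamma$. So the image of $\prod_if_i\,d\mu$ under $(\beta_1,\dots,\beta_k)$ is non-atomic, and the left side is zero by Lemma~\ref{wiener}. \qed

\section{Necessity of the Kazhdan property}\label{sec:conv}

In this section $(n_j)$ is not Kazhdan. Put $\kappa_n(\alpha)=|1-e(n\alpha)|^2$. For a measure $\nu$ on $\T$, put $\|n\|_\nu=(\int\kappa_n\,d\nu)^{1/2}$. This is an even and subadditive function of $n$.

\subsection{Almost invariant measures}

\begin{lemma}\label{almost}
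For every $\delta>0$ there is a probability measure $\sigma$ on $\{\alpha:\gamma\alpha\ne0\}$ such that $\|s\|_\sigma^2\le\delta$ for all $s\in\IP$, and $\int(1-e^{-d(\alpha)^2})\,d\sigma\le\delta$.
\end{lemma}

\begin{proof}
Take $v$ violating \eqref{kazhdan} with a large $C$. Removing its $U^\gamma$-invariant component changes neither side. Normalize $v$, and let $\sigma$ be its spectral measure. The left side of \eqref{kazhdan} is at most $2$, which gives the first bound. For the second, average $\kappa_s$ over the $2^N$ subsums of $n_1,\dots,n_N$. The average is at least $2-2\prod_{j\le N}|\cos\pi n_j\alpha|$. Now use $|\cos\pi x|\le e^{-|x|_\T^2}$ and let $N\to\infty$.
\end{proof}

The next proof uses a change of density in the spirit of the Nikishin--Maurey factorization theory \cite{Mau}.

\begin{lemma}\label{dilate}
There is an absolute constant $c>0$ such that for every $q\in\N$, some finite measure $\nu$ satisfies
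$$\sup_{s\in\IP}\|s\|_\nu\le1,\qquad\sup_{s\in\IP}\|qs\|_\nu^2\ge cq.$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{almost} with a small $\delta$ and condition on $\{d\le1/(2q)\}$. We get a probability measure $\sigma$ carried by $\{\gamma\alpha\ne0,\ d(\alpha)\le1/(2q)\}$, with $\|s\|_\sigma^2\le1/(4q)$ on $\IP$. Let $\mathcal K$ be the convex hull of $\{\kappa_s:s\in\IP\}$. It contains a function $W_0$ that is positive $\sigma$-almost everywhere, namely the average of $\kappa_{n_1},\dots,\kappa_{n_N}$ for large $N$.

Let $\eta>0$. The closure of $\mathcal K$ in $L^2(\sigma)$ is weakly compact. So the continuous concave functional $\int\log(\eta+W)\,d\sigma$ attains its maximum on this closure, at some $W$. Put $d\nu=d\sigma/(\eta+W)$. Differentiating towards $W'\in\mathcal K$ gives $\int W'\,d\nu\le\int W\,d\nu\le1$. This is the first assertion.

Taking $W'=W_0$ gives $\int_{\{W<\eta\}}W_0\,d\sigma\le2\eta$. So for small $\eta$ we have $\sigma(W<\eta)\le1/4$. Also $\sigma(W>1/q)\le1/4$ by Markov's inequality. Hence $\int\min(1,qW)\,d\nu\ge q/4$. By approximation, some $W_1\in\mathcal K$ satisfies
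\begin{equation}\label{W1}
\int\min(1,qW_1)\,d\nu\ge q/5.
\end{equation}

Write $W_1=\E\kappa_s$, where $s=\sum_{j\in J}n_j$ and $J$ is a random subset of some $[1,N]$. Take $q$ independent copies of $J$, and discard each one independently with probability $1/2$. Let $x_j$ be the number of remaining copies that contain $j$, and put $x=\sum_jx_jn_j$. Given the $x_j$, form $S\in\IP$ by including each $n_j$ independently with probability $x_j/q$. Let $S'$ be a uniformly random subsum of $n_1,\dots,n_N$.

Fix $\alpha$ with $d(\alpha)\le1/(2q)$. Represent $n_j\alpha$ by $\theta_j\in[-\frac12,\frac12]$, and put $D=q^2\sum_{j\le N}\theta_j^2\le1/4$. We have three estimates.
\begin{itemize}
\item Since $|\E e(x\alpha)|=|(1+\E e(s\alpha))/2|^q\le(1-W_1/4)^{q/2}$, we have $\E\kappa_x\ge\frac18\min(1,qW_1)$.
\item Given the $x_j$, the point $(qS-x)\alpha$ is represented by a real random variable with mean zero and variance at most $D/4$. So $\E\kappa_{qS-x}\le\pi^2D$.
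\item We have $\E\kappa_{qS'}\ge2-2\prod_{j\le N}|\cos\pi q\theta_j|\ge2-2e^{-D}\ge D$.
\end{itemize}
As $\kappa_x\le2\kappa_{qS}+2\kappa_{qS-x}$, these give
$$\min(1,qW_1)\le16\,\E\kappa_{qS}+16\pi^2\,\E\kappa_{qS'}.$$
Integrate against $\nu$ and use \eqref{W1}.
\end{proof}

\subsection{The counterexample}
We choose a system in which $(0,n^2,2n^2+n)$ behaves like a three term progression. We then use the failure of large intersections for such progressions in non-ergodic systems, as in \cite{BHK}. Playing rigidity along one polynomial against mixing along another also underlies the examples in \cite{BZ}.

\begin{prop}\label{counter}
There are a system and a set $A$ with $\mu(A)=1/2$ such that the set $R$ in \eqref{R}, for $(p_1,p_2)=(n^2,2n^2+n)$ and $\varepsilon=1/1000$, has the following property. For all $M$ and $L$ there is $s\in\IP_{(M,\infty)}$ such that $R\cap\IP\cap[s-L,s+L]=\emptyset$.
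\end{prop}

\begin{proof}
Let $0\neq m\in\IP$, take $\nu$ from Lemma~\ref{dilate} with $q=24m$, and put $B=\sup_{s\in\IP}\|12s^2\|_\nu$. If $u,v\in\IP$ have disjoint index sets, then $24uv=12(u+v)^2-12u^2-12v^2$, so $\|24uv\|_\nu\le3B$. Given $s\in\IP$, write $m=u+w$ and $s=v+w$, where $u,v,w$ have disjoint index sets. Then
$$\|24ms\|_\nu=\|24uv+24uw+24vw+24w^2\|_\nu\le11B.$$
So $B\to\infty$ as $m\to\infty$. We can therefore find measures $\nu_t$ with $\sup_{\IP}\|s\|_{\nu_t}\le1$ and $\sup_{\IP}\|12s^2\|^2_{\nu_t}\ge4^t$.

Let $\|\cdot\|$ correspond to $\sum_{t\ge1}2^{-t}\nu_t$. Then $\|s\|\le1$ on $\IP$, the function $\|\cdot\|$ is finite on $\gamma\Z$, and $\|12s^2\|$ is unbounded on $\IP$. If $s,n\in\IP$ and $|n-s|\le L$, then
\begin{equation}\label{window}
\|12n^2-12s^2\|\le24L+12L^2\|\gamma\|.
\end{equation}
In particular, $\|12s^2\|$ is unbounded on each $\IP_{(M,\infty)}$.

On $\gamma\Z$, the quantity $\|n-n'\|$ is a Hilbert space distance. So the function equal to $e^{-\|n\|^2}$ on $\gamma\Z$, and to $0$ elsewhere, is positive definite. It is the Fourier transform $\hat\sigma$ of a probability measure on $\T$. Let $X=\T\times\T\times[0,1]^\Z$, with measure $\sigma$ on the first coordinate and Lebesgue measure on all others. Let $T(\alpha,x,y)=(\alpha,x+\alpha,(y_{i+1})_{i\in\Z})$, and put
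$$A=\{y_0<f(x)\},\qquad f(x)=\tfrac12+\tfrac14\cos2\pi x-\tfrac14\cos4\pi x.$$
Then $\mu(A)=1/2$. For $n\ge1$ the integers $0,n^2,2n^2+n$ are distinct, so
$$\mu(A\cap T^{n^2}A\cap T^{2n^2+n}A)=\sum_{i,j}\hat f(-i-j)\hat f(i)\hat f(j)\,\hat\sigma\big((i+2j)n^2+jn\big).$$

Let $n\in\IP$. The terms with $i+2j=0$ contribute $\frac18-\frac1{256}\hat\sigma(n)\le\frac18-\frac1{256e}$. In every other nonzero term, $|j|\le2$ and $1\le|i+2j|\le4$. Then $i+2j$ divides $12$, and
$$\|(i+2j)n^2+jn\|\ge\tfrac1{12}\|12n^2\|-2.$$
Since $256e<1000$, it follows that $n\notin R$ whenever $n\in\IP$ and $\|12n^2\|$ is large enough. Now use \eqref{window}.
\end{proof}

\section{Applications}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i), and let $\uu$ be a minimal idempotent of $\Sigma$. By Theorem~\ref{formula}, applied to the polynomials $-p_i$, and by Jensen's inequality,
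$$\lim_{n\to\uu}\mu(A\cap T^{p_1(n)}A\cap\dots\cap T^{p_k(n)}A)=\int\E(1_A\mid Z)^{k+1}\,d\mu\ge\mu(A)^{k+1}.$$
So $R\in\uu$, and Lemma~\ref{syn}(a) gives (ii).

Assume (ii). Taking $M=0$ shows that every element of $\IP$ is within a bounded distance of $R\cap\IP$, which is (iii). For (iv), condition on the $\xi_j$ with $j>M'$. For all $N\ge M'$, the probability in question is at least $\prod_{M<j\le M'}\min\big(\mathbb P(\xi_j=0),\mathbb P(\xi_j=1)\big)$.

Finally, suppose that (i) fails, and take $R$ from Proposition~\ref{counter}. Then (iii) fails, and hence so does (ii). By the same proposition, we can choose $0=M_0<M_1<\cdots$ and sets $J_t\subseteq(M_{t-1},M_t]$ such that $\sum_{j\in J_t}n_j+\IP_{[1,M_{t-1}]}$ misses $R$. Choose the laws of the $\xi_j$ so that $\{j\in(M_{t-1},M_t]:\xi_j=1\}=J_t$ with probability at least $1-2^{-t}$. Then $\mathbb P(\sum_{j\le M_t}\xi_jn_j\in R)\le2^{-t}$, and (iv) fails.
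\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Proposition~\ref{examples}]
Suppose that $(n_j)$ is not Kazhdan. By Lemma~\ref{almost}, there are points $\alpha_t$ with $0<d(\alpha_{t+1})<d(\alpha_t)/3<\infty$. Since $\gamma$ is an integer combination of the $n_j$, we have $|\gamma\alpha_t|_\T=O(d(\alpha_t))$. After subtracting multiples of $1/\gamma$, which does not change $d$, we get $0<|\alpha_t|_\T=O(d(\alpha_t))$. The function $d$ is subadditive and lower semicontinuous. So the sums $\sum_{t\in J}\alpha_t$, for $J\subseteq\N$, are distinct elements of the spectrum, which is therefore uncountable.

Next let $(n_j)$ be unbounded with $n_{j+1}\le Kn_j$, and let $0<|\alpha|_\T<1/(2Kn_1)$. The first $j$ with $n_j|\alpha|_\T\ge1/(2K)$ has $n_j|\alpha|_\T<1/2$. So $d(\alpha)\ge1/(2K)$. Points $\alpha_t$ as above cannot exist, and $(n_j)$ is Kazhdan.

For the third assertion, put $L_t=2^t$, $Q_1=1$ and $Q_{t+1}=L_t^2Q_t$. Let $(n_j)$ list the numbers $iQ_t$, $1\le i\le L_t$, in increasing order. The subsums of $1,\dots,L_t$ fill $[0,L_t(L_t+1)/2]$. Expanding integers in the mixed base $(Q_t)$ shows that $\IP+\IP=\N\cup\{0\}$. So \eqref{kazhdan} holds with $C=2$. For any $J\subseteq\N$, the point $\alpha=\sum_{t\in J}1/Q_{t+1}$ satisfies $|iQ_t\alpha|_\T\le2/L_t$ for all $t$ and all $i\le L_t$. Hence $d(\alpha)^2\le\sum_t4/L_t<\infty$, and the spectrum is uncountable.

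For $n_j=j!$, take $U=e(1/N!)$ acting on $\C$. Then $\sup_{s\in\IP}|U^s-1|\le4\pi/N$, so \eqref{kazhdan} fails.
\end{proof}

\begin{remark}\label{meet}
An $\IP$ can meet every large intersection set without being Kazhdan. Fix the polynomials, $\varepsilon$, and $Q\in\N$. There is $L$ such that every corresponding set \eqref{R} contains one of $Q,2Q,\dots,LQ$. Otherwise, a weak limit of the laws of the processes $(1_A\circ T^t)_{t\in\Z}$ would contradict Theorem~\ref{FKthm} for the polynomials $p_i(Qn)$.

Enumerate the pairs consisting of a family of polynomials and a rational $\varepsilon>0$. Put $Q_1=1$, let $L_t$ be the bound for the $t$th pair and $Q=Q_t$, and put $Q_{t+1}=2^tL_tQ_t$. Let $(n_j)$ list each $Q_t$ exactly $L_t$ times. Then $\IP$ meets every large intersection set, while the operators $U=e(1/Q_{t+1})$ violate \eqref{kazhdan}.
\end{remark}

\end{document}
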